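\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\La}{{\rm La}}
\newcommand{\nchn}{\binom{n}{\lfloor n/2\rfloor}}

\begin{document}
\title{A short proof of Lu's theorem on crown-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La(n,P)$ be the maximum number of subsets of $[n]:=\{1,\ldots,n\}$
that can be chosen without creating the poset $P$ as a weak subposet.
Lu proved that $\La(n,P)=(1+o(1))\nchn$ whenever $P$ has height $2$ and
admits a $k$-partite representation. This covers the crowns $\Oh_{2t}$ for
all odd $t\geq 7$. We give a short, self-contained proof, which consists
of two elementary estimates for the number of hypercube edges spanned by
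a $P$-free family.
\end{abstract}

\section{Introduction}
How many subsets of $[n]$ can a family have if one pattern of inclusions
is forbidden? A family $\F\subseteq 2^{[n]}$ {\em contains} a finite poset
$P$ (as a weak subposet) if there is an injection $f\colon P\to\F$ with
$f(u)\subset f(v)$ whenever $u<v$. Otherwise $\F$ is {\em $P$-free}, and
$\La(n,P)$ denotes the maximum of $|\F|$ over such families. The
{\em height} of $P$ is the number of elements in a longest chain.

Sperner \cite{Spe} showed that $\La(n,P)=\nchn$ for the two-element chain,
and Erd\H{o}s \cite{Erdos45} settled all longer chains. Katona and
Tarj\'an \cite{KatTar} began the study of other posets. Griggs and Lu
\cite{GriLu} obtained $\La(n,P)=(1+o(1))\nchn$ for the posets of height $2$
whose Hasse diagram is a tree, and Bukh \cite{Buk} found the asymptotics
for trees of every height. It was conjectured in \cite{Buk,GriLu} that
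consecutive middle levels always give an asymptotically optimal family.
Ellis, Ivan and Leader \cite{EIL} disproved this; see \cite{ALS} for an
account of later counterexamples, which include the diamond.

The {\em crown} $\Oh_{2t}$ has elements $a_i,b_i$ for $i\in\mathbb{Z}_t$,
with relations $a_i<b_i$ and $a_{i+1}<b_i$. De~Bonis, Katona and Swanepoel
\cite{DebKatSwa} proved that two middle levels are optimal for $\Oh_4$.
For even $t\geq4$, one level is asymptotically optimal by \cite{GriLu}.
Lu extended this to all odd $t$ other than $3$ and $5$.

\begin{theorem}[Lu \cite{Lu}]\label{crown}
If $t\geq 7$ is odd, then $\La(n,\Oh_{2t})=(1+o(1))\nchn$.
\end{theorem}

This is a special case of the main theorem of \cite{Lu}, whose hypothesis
is adapted from Conlon's work on the hypercube \cite{Conlon}.

\begin{definition}\label{rep}
A {\em $k$-partite representation} of a poset $P$ of height $2$ is a family
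$\Pa\subseteq\binom{[l]}{k-1}\cup\binom{[l]}{k}$ containing $P$, together
with a partition $[l]=W_1\cup\cdots\cup W_k$ such that every $k$-set in
$\Pa$ has exactly one element in each $W_i$.
\end{definition}

\begin{theorem}[Lu \cite{Lu}]\label{main}
Let $k\geq2$, and let $P$ be a poset of height $2$ with a $k$-partite
representation. Then $\La(n,P)=(1+o(1))\nchn$.
\end{theorem}

To deduce Theorem \ref{crown}, put $q=t-4$, an odd number at least $3$.
On the points $a,b,y,z,x_1,\ldots,x_q$, arrange the $t$ pairs
\[
ab,\quad bx_1,\quad bx_2,\quad\ldots,\quad bx_q,\quad ax_q,\quad ay,\quad az
\]
in a cycle. The unions of neighbouring pairs are $t$ distinct triples,
which together with the pairs give a copy of $\Oh_{2t}$. Each triple meets
each of the classes
\[
\{a,x_2,x_4,\ldots,x_{q-1}\},\qquad \{b,y\},\qquad \{z,x_1,x_3,\ldots,x_q\},
\]
so this is a $3$-partite representation. (For $t=7$ it is Conlon's example
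\cite{Conlon}; for larger $t$ compare \cite[Lemma 1]{Axe}.) For even
$t\geq4$, the vertices and edges of a $t$-cycle form a $2$-partite
representation of $\Oh_{2t}$.

The purpose of this paper is a simpler proof of Theorem \ref{main}. The
only earlier proof that we know is Lu's. It counts certain configurations,
each with a bottom set $S$, using Lubell weights. It then restricts $|S|$
to a short interval, decomposes the corresponding levels into chains, and
selects one chain by averaging. Finally it attaches a hypergraph to each
$S$ on this chain and applies a many-coloured extension of a theorem of
Erd\H{o}s \cite{Erdos64}, proved for this purpose. We observe that $S$
never has to be selected. It can be carried along as one more coordinate
in Erd\H{o}s's counting argument, which then applies to the whole family
at once. The interval, the chain decomposition and the coloured
hypergraphs all become unnecessary. We use only Jensen's and Chebyshev's
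inequalities and the estimate $2^n=O\bigl(\sqrt n\,\nchn\bigr)$.

Section 2 recalls the related problem in the hypercube and shows that a
family spanning many hypercube edges contains a large ``box''. In
Section 3 we show that a $P$-free family spanning few edges is not much
larger than one level, and Theorem \ref{main} follows.

\section{Tur\'an problems on hypercubes}
\subsection{Conlon's theorem}
The hypercube $Q_n$ is the graph on $2^{[n]}$ in which two sets are
adjacent if they differ in one element. For $\F\subseteq2^{[n]}$, let
$E(\F)$ be the set of edges with both ends in $\F$. Thus
\[
|E(\F)|=\sum_{B\in\F}d(B),\qquad\text{where }
d(B):=|\{x\in B\colon B\setminus\{x\}\in\F\}|.
\]

Extending results on cycles of Chung \cite{Chung} and of F\"uredi and
\"Ozkahya \cite{FO}, Conlon \cite{Conlon} proved that a subgraph of $Q_n$
avoiding the Hasse diagram of a $k$-partite representation has $o(n2^n)$
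edges. This bound is too weak for Theorem \ref{main}, where the relevant
families have only about $2^n/\sqrt n$ members. What we need is a bound of
the form $|E(\F)|=o(n|\F|)$, and we prove it directly.

\subsection{A lemma on $k$-partite boxes}
A {\em box} in $\F$ is a tuple $(S;V_1,\ldots,V_k)$ of pairwise disjoint
subsets of $[n]$, with every $V_i$ nonempty, such that for all
$v_1\in V_1,\ldots,v_k\in V_k$, the set
\[
B=S\cup\{v_1,\ldots,v_k\}
\]
and the $k$ sets $B\setminus\{v_i\}$ belong to $\F$. The {\em type} of the
box is $(|V_1|,\ldots,|V_k|)$.

\begin{lemma}\label{box}
Fix positive integers $k,s_1,\ldots,s_k$ and a real $\epsilon>0$. If $n$ is
large enough, then every nonempty $\F\subseteq2^{[n]}$ with
$|E(\F)|\geq\epsilon n|\F|$ has a box of type $(s_1,\ldots,s_k)$.
\end{lemma}

Claim a below is the count with which Conlon and Lu also begin. Claim b is
the classical step of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and of
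Erd\H{o}s \cite{Erdos64}, except that $S$ is allowed to vary and the count
is measured against $|\F|$. (Tomon \cite{Tomon} similarly measures a
hypergraph against its shadow, with applications to cycles in $Q_n$.)

We use convexity in the following form. Let $M$ and $s$ be positive
integers and let $x\geq s$ be real. If at most $M$ nonnegative integers
$c_j$ have sum at least $Mx$, then
\begin{equation}\label{convex}
\sum_j\binom{c_j}{s}\geq M\binom{x}{s}\geq M\left(\frac xs\right)^s.
\end{equation}
To see this, pad the list with zeros to length $M$, and apply Jensen's
inequality to the nondecreasing convex function equal to $\binom ys$ for
$y\geq s-1$ and to $0$ otherwise.

\medskip
\noindent{\bf Proof of Lemma \ref{box}:}
Define the {\em density} of a type $(t_1,\ldots,t_k)$ to be the number of
boxes of this type in $\F$, divided by $|\F|\,n^{t_1+\cdots+t_k}$.

\medskip
{\bf Claim a:} {\em If $\epsilon n\geq k$, then the type $(1,\ldots,1)$ has
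density at least $(\epsilon/k)^k$.}

Choose $B\in\F$, and choose $v_1<\cdots<v_k$ among the $d(B)$ elements whose
removal from $B$ gives a member of $\F$. Then
$(B\setminus\{v_1,\ldots,v_k\};\{v_1\},\ldots,\{v_k\})$ is a box, and
different choices give different boxes. By \eqref{convex}, the number of
choices is $\sum_{B\in\F}\binom{d(B)}k\geq|\F|(\epsilon n/k)^k$.

\medskip
{\bf Claim b:} {\em Suppose that a type with $i$-th entry $1$ has density
at least $\alpha$, and that $\alpha n\geq s$. Then changing this entry to
$s$ gives a type of density at least $(\alpha/s)^s$.}

Let $t$ be the sum of the other entries, and put $M=|\F|\,n^t$. Erase $V_i$
from a box of the given type and call the remaining tuple a {\em frame}.
A frame is determined by the sets $V_j$ with $j\neq i$, for which there are
at most $n^t$ choices, together with the set
\[
S\cup\{\min V_j\colon j\neq i\}.
\]
The latter set belongs to $\F$, by the definition of a box. Hence there are
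at most $M$ frames.

For a frame $R$, let $c(R)$ count the elements $v$ for which $V_i=\{v\}$
completes $R$ to a box. By hypothesis, $\sum_Rc(R)\geq M\alpha n$. The
condition defining a box involves only one element of $V_i$ at a time, so
any $s$ of these $c(R)$ elements also form a set $V_i$ that completes $R$
to a box. By \eqref{convex}, the number of boxes of the new type is at least
\[
\sum_R\binom{c(R)}s\geq M\left(\frac{\alpha n}s\right)^s
=\left(\frac\alpha s\right)^s|\F|\,n^{t+s}.
\]
This proves Claim b.

\medskip
Now start from Claim a and apply Claim b for $i=1,\ldots,k$ in turn, with
$s=s_i$. The resulting lower bounds on the densities are positive constants
independent of $n$ and $\F$, so the hypotheses of the claims hold for large
$n$. In particular, the type $(s_1,\ldots,s_k)$ has positive density.
\hfill$\square$

\section{Proof of the main theorem}
The next lemma holds for every poset of height $2$. It is an unweighted
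counterpart of \cite[Lemma 3.3]{Lu}, which goes back to Griggs and Lu
\cite{GriLu}. From there we take the observation that no set has many
members of $\F$ both above and below it. We combine it with Lubell's chain
argument \cite{Lub} and a one-step recursion.

\begin{lemma}\label{edges}
Let $P$ be a fixed poset of height $2$. Every $P$-free family
$\F\subseteq2^{[n]}$ satisfies
\[
|\F|\leq\nchn+\frac4n|E(\F)|+O\left(\frac{2^n}n\right).
\]
\end{lemma}

\noindent{\bf Proof:}
By Chebyshev's inequality, at most $4\cdot2^n/n$ subsets of $[n]$ have size
less than $n/4$. Discarding them does not increase $|E(\F)|$, so we may
assume that all members of $\F$ have size at least $n/4$.

Given $S\subseteq[n]$, delete its elements one by one in a uniformly random
order. Let $p(S)$ be the probability that one of the resulting proper
subsets of $S$ belongs to $\F$. A set $B\in\F$ is the smallest member of
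$\F$ on a uniformly random maximal chain of $2^{[n]}$ with probability
$(1-p(B))/\binom n{|B|}$. These events are disjoint, so
\begin{equation}\label{lym}
\sum_{B\in\F}(1-p(B))\leq\nchn.
\end{equation}
Conditioning on the first deleted element gives, for $B\in\F$,
\[
p(B)\leq\frac1{|B|}\Bigl(d(B)+\sum_{x\in B}p(B\setminus\{x\})\Bigr).
\]
Let $u(S)$ be the number of $x\notin S$ with $S\cup\{x\}\in\F$. Summing over
$B\in\F$ and using $|B|\geq n/4$, we obtain
\begin{equation}\label{step}
\sum_{B\in\F}p(B)\leq\frac4n|E(\F)|+\frac4n\sum_{S\subseteq[n]}u(S)p(S).
\end{equation}

Put $r=|P|$. We claim that $u(S)p(S)\leq4r$ for every $S$. This is clear if
$u(S)<r$. If $u(S)\geq r$, then fewer than $r$ members of $\F$ are proper
subsets of $S$. Indeed, otherwise we could embed $P$ by placing its minimal
elements below $S$ and its other elements above $S$. Each such member $A$
has $n/4\leq|A|<|S|$, so the deletion process reaches it with probability
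$1/\binom{|S|}{|A|}\leq1/|S|\leq4/n$. Thus $p(S)\leq4r/n$, and the claim
follows from $u(S)\leq n$.

The last term of \eqref{step} is therefore at most $16r\,2^n/n$. Adding
\eqref{lym} and \eqref{step} proves the lemma.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
Let $\F$ be a largest $P$-free family. A middle level is $P$-free, so
$|\F|\geq\nchn$. Take $\Pa$ and $W_1,\ldots,W_k$ as in Definition
\ref{rep}, and set $s_i=|W_i|$. Each $s_i$ is positive, since $P$ has
height $2$ and so $\Pa$ has a $k$-set. Fix $0<\epsilon<1/4$ and let $n$ be
large.

Suppose that $\F$ has a box $(S;V_1,\ldots,V_k)$ of type
$(s_1,\ldots,s_k)$. Let $g\colon[l]\to[n]$ map each $W_i$ bijectively onto
$V_i$. The map $A\mapsto S\cup g(A)$ is injective and preserves inclusion,
and it sends the $k$-sets of $\Pa$ and their $(k-1)$-subsets into $\F$. Any
other member of $\Pa$ is incomparable with the rest of $\Pa$. As
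$|\F|\geq|\Pa|$, such members can be sent to distinct unused sets of $\F$.
Hence $\F$ contains $\Pa$, and with it $P$, a contradiction.

So there is no such box, and Lemma \ref{box} gives
$|E(\F)|<\epsilon n|\F|$. By Lemma \ref{edges},
\begin{equation}\label{final}
(1-4\epsilon)|\F|\leq\nchn+O\left(\frac{2^n}n\right)
=\bigl(1+O(n^{-1/2})\bigr)\nchn.
\end{equation}
Since $\epsilon$ can be taken arbitrarily small, the theorem follows.
\hfill$\square$

\medskip
{\bf Remark:} The same proof gives an error term. Let
$\delta=(s_1\cdots s_{k-1})^{-1}$. For $\epsilon\leq1$, the density bounds
in the proof of Lemma \ref{box} are $\alpha_0=(\epsilon/k)^k$ and
$\alpha_i=(\alpha_{i-1}/s_i)^{s_i}$, and they satisfy
\[
\epsilon\geq\alpha_0\geq\cdots\geq\alpha_{k-1}=c\,\epsilon^{k/\delta},
\]
where $c>0$ depends only on $k,s_1,\ldots,s_{k-1}$. The two claims therefore
apply as soon as $\alpha_{k-1}n\geq\max\{k,s_1,\ldots,s_k\}$. This allows
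$\epsilon=Cn^{-\delta/k}$ with a large constant $C$. As $\delta/k\leq1/2$,
inequality \eqref{final} yields
\[
\La(n,P)=\bigl(1+O(n^{-\delta/k})\bigr)\nchn.
\]
The exponent is the one in Conlon's bound for the hypercube. Lu's
calculation ends with the same power of $n$ and an additional logarithmic
factor.

\end{document}
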